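\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\renewcommand\S{\mathcal{S}}
\newcommand\Z{\mathbb{Z}}
\newcommand\DS{\mathcal{D}}
\newcommand\Lt{\mathsf{L}}
\newcommand\Rt{\mathsf{R}}
\newcommand\Conf{\mathrm{Conf}}
\newcommand\wt{\mathrm{wt}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\title[Path rules beyond the maximal parabolic case]{Path rules for Kazhdan--Lusztig polynomials beyond the maximal parabolic case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Shigechi and Zinn-Justin computed the maximal parabolic Kazhdan--Lusztig polynomials of the symmetric group by counting Dyck strips. We extend their result in two directions. We give a cancellation-free rule for the inverse Kazhdan--Lusztig polynomials of the affine symmetric group whenever the lower element is fully commutative. We also give Dyck strip rules for both kinds of parabolic polynomials of $\S_1\times\S_{K-1}\times\S_{N-K}$.
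\end{abstract}
\maketitle

\section{Introduction}

The \emph{Kazhdan--Lusztig (KL) polynomials} \cite{KL1} express the canonical basis of a Hecke algebra in its standard basis. They measure the singularities of Schubert varieties \cite{KL2}, and the entries of the inverse matrix give characters of irreducible modules over Kac--Moody algebras \cite{KT}. Deodhar \cite{De} attached two further families, $P^+$ and $P^-$, to each parabolic subgroup. The recursions defining these polynomials involve subtraction, and one would like rules that simply count.

For $\S_K\times\S_{N-K}\subset\S_N$, such rules were found by Lascoux and Sch\"utzenberger \cite{LS} for $P^+$ and by Brenti \cite{Br} for $P^-$. Shigechi and Zinn-Justin \cite{SZ} described both families by tilings with Dyck strips, subject to one of two rules, I and II. There are analogues for the other Hermitian symmetric pairs (see \cite{BDFHN}). In type A, Lascoux \cite{La} treated all $3412$-avoiding permutations. The polynomials $P^-$ are known for $\S_K\times\S_1\times\S_{N-K-1}$ \cite{BIM} and for $\S_1\times\S_{N-2}\times\S_1$ \cite{BMS}. In affine type, Bezrukavnikov, Kac and Krylov \cite{BKK} computed the values at $1$ of parabolic inverse polynomials on the subregular cell.

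We improve the theorem of \cite{SZ} in two ways.

Theorem~\ref{thm:affine} computes the inverse KL polynomial $P^*_{x,v}$ of the \emph{affine} symmetric group, for every fully commutative $x$ and every $v$, as a sum of monomials with coefficient one. No parabolic hypothesis is made on either element. Rule I is the special case in which $x^{-1}$ and $v^{-1}$ are finite Grassmannian permutations with the same descent position. The subregular cell is the case in which the link pattern of $x$ has a single cap. The main difficulty is that a strand winding around the cylinder can close up loops, which bring in signs. Lemma~\ref{lem:spiral} removes them.

Theorem~\ref{thm:marked} extends both rules to $\S_1\times\S_{K-1}\times\S_{N-K}$, where the relevant permutations are in general covered neither by \cite{La} nor by Theorem~\ref{thm:affine}. Together with \cite{La,BIM}, it gives positive formulae for $P^+$ and $P^-$ for every Young subgroup with three blocks, one of which has size one.

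We do not obtain a rule for three arbitrary blocks, or for arbitrary $x$. For three large blocks, $\mathfrak{sl}_3$ webs no longer give the KL basis \cite{KK}, and the leading coefficients can be exponentially large \cite{GLTV}.

Several ingredients come from earlier work. Fan and Green \cite{FG1} identified the finite Temperley--Lieb diagrams with KL elements. Positive resolutions of crossings in a disc appear in \cite{Rh,HJO} at $t=1$, and in \cite{HK} for the Hecke algebra. The Chebyshev modification of affine diagrams is used by Green \cite{Gr}, and the product of an arc with a Chebyshev loop is familiar in skein theory \cite{Le}. Travkin \cite{Tr} applied the Fourier transform to flags with a vector. The graph embedding we combine it with is of the kind used for $3412$-avoiding permutations \cite{Je}.

Section~\ref{sec:KL} fixes notation and recalls the theorem of \cite{SZ}. Section~\ref{sec:cyl} proves the affine rule, and Section~\ref{sec:rel} reduces it bijectively to Rule I in the Grassmannian case. Section~\ref{sec:marked} treats three blocks. The appendices contain examples.

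\section{Kazhdan--Lusztig polynomials}\label{sec:KL}

\subsection{Definition}
Fix $N\ge3$. The affine symmetric group $\widehat\S_N$ consists of the bijections $v$ of $\Z$ with $v(i+N)=v(i)+N$ and $\sum_{i=1}^N(v(i)-i)=0$. Its Coxeter generators are $s_i$, $i\in\Z/N$, and $s_1,\dots,s_{N-1}$ generate $\S_N$. We write $|v|$ for the length and $w_0$ for the longest element of $\S_N$.

The Hecke algebra over $\Z[t,t^{-1}]$ has generators $T_i$ with $(T_i-t)(T_i+t^{-1})=0$, standard basis $(T_v)$, and bar involution $t\mapsto t^{-1}$, $T_i\mapsto T_i^{-1}$. The KL basis consists of the bar-invariant elements
\[
C_w=\sum_{v\le w}P_{v,w}(t^{-1})\,T_v,\qquad P_{w,w}=1,\quad P_{v,w}\in t^{-1}\Z[t^{-1}]\ \text{ for }v<w .
\]
The classical polynomial in $q=t^2$ is $t^{|w|-|v|}P_{v,w}$. The structure constants of the basis $(C_w)$ lie in $\mathbb N[t,t^{-1}]$ \cite[Section~3]{Lu}. The \emph{inverse KL polynomials} are defined by
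\begin{equation}\label{eq:inv}
T_v=\sum_{x\le v}P^*_{x,v}(-t^{-1})\,C_x .
\end{equation}
For $x,v\in\S_N$ one has $P^*_{x,v}=P_{w_0v,w_0x}$ \cite{KL1}.

\subsection{Parabolic case and duality}
Given a standard parabolic subgroup, let $\mathcal M^\pm$ be induced from its character $T_i\mapsto\pm t^{\pm1}$. This module has a standard basis $(m_x)$ indexed by cosets and a KL basis $C_y^\pm=\sum_xP^\pm_{x,y}(t^{-1})m_x$. We use the following facts \cite{De,So}. In $\mathcal M^-$, equation \eqref{eq:inv} becomes
\begin{equation}\label{eq:minus}
m_v=\sum_xP^*_{x,v}(-t^{-1})\,C^-_x ,
\end{equation}
where $x$ and $v$ are shortest coset representatives. For $\S_N$, the polynomial $P^+_{x,y}$ is the KL polynomial of the longest representatives, and in $\mathcal M^+$
\begin{equation}\label{eq:dual}
m_y=\sum_xP^-_{w_0y,w_0x}(-t^{-1})\,C^+_x .
\end{equation}

\subsection{Dyck strips}
Cosets of $\S_K\times\S_{N-K}$ are words $\alpha\in\{1,2\}^N$ with $K$ letters $1$, and $|\alpha|$ counts inversions. We draw $1$ as an up step and $2$ as a down step. Then $\alpha\le\beta$ means that $\alpha$ lies weakly above $\beta$, and the region between them consists of $|\beta|-|\alpha|$ tilted square boxes. A \emph{Dyck strip} is a set of boxes whose centres are the vertices of a Dyck path, possibly of length zero. Consider the following conditions on two distinct strips $B,B'$.
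\begin{description}
\item[Rule I] Whenever $B$ contains the box just below some box of $B'$, it contains the box just below every box of $B'$.
\item[Rule II] Whenever $B'$ contains a box just above, north-west or north-east of a box of $B$, all boxes in these positions relative to $B$ lie in $B\cup B'$.
\end{description}
Let $\Conf^X(\alpha,\beta)$ be the set of tilings of the region by Dyck strips in which all pairs obey Rule $X$. It is empty unless $\alpha\le\beta$. Put $Q^X_{\alpha,\beta}(t^{-1})=\sum_{\DS}t^{-|\DS|}$, where $|\DS|$ is the number of strips. Each $Q^{II}_{\alpha,\beta}$ is zero or a monomial.

\begin{theorem}[Shigechi, Zinn-Justin \cite{SZ}]\label{thm:SZ}
One has $P^+_{\alpha,\beta}=Q^I_{\alpha,\beta}$ and $m_\beta=\sum_\alpha Q^{II}_{\alpha,\beta}(-t^{-1})\,C^+_\alpha$.
\end{theorem}

\section{Link patterns on the cylinder}\label{sec:cyl}

\subsection{Diagrams}
We work on the cylinder $(\mathbb R/N\Z)\times[0,1]$ and use coordinates on its universal cover. A \emph{diagram} is an isotopy class of finitely many disjoint simple arcs and non-contractible circles, the arcs ending at integer points of the boundary. An arc is a \emph{cap} if both ends are on top, a \emph{cup} if both are on the bottom, and a \emph{through strand} otherwise. A cap or cup is written $(i,j)$ with $i<j$.

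A diagram with circles has no through strands. We write it as $z^kD_0$, where $D_0$ has no circles and $k$ counts the circles. Define
\[
[z^kD_0]=S_k(z)D_0,\qquad S_0=1,\quad S_1=z,\quad S_{k+1}=zS_k-S_{k-1},
\]
and $[D]=D$ if $D$ has no circles. The elements $[D]$ form a basis of the span of the diagrams.

Let $a^2=-t^{-1}$. Pictures with crossings are evaluated by Kauffman's rules \cite{Ka}. A contractible circle is worth $t+t^{-1}=-a^2-a^{-2}$. A crossing equals $a\,\Lt+a^{-1}\Rt$, where $\Lt$ (resp.\ $\Rt$) is the smoothing in which one turns left (resp.\ right) on arriving along the upper strand. The result is invariant under the second and third Reidemeister moves. For a word $\epsilon$ in $\Lt,\Rt$ we put $\|\epsilon\|=\#\Lt-\#\Rt$.

Products are formed by stacking the left factor on top. Let $U_i$ have the cap and the cup $(i,i+1)$, all other strands being vertical. Then $\sigma_i=a+a^{-1}U_i$ is the crossing whose upper strand runs from bottom point $i$ to top point $i+1$. The assignment
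\[
\theta(T_i)=a\sigma_i=U_i-t^{-1}
\]
defines an algebra homomorphism. It commutes with the bar involution, which we let fix every diagram.

An element $x\in\widehat\S_N$ is \emph{fully commutative} if none of its reduced words has a factor $s_is_{i\pm1}s_i$. Let $\nu(D)$ be the least number of intersections of $D$ with the $N$ vertical lines at half-integers. Fan and Green \cite[Section~4]{FG2} proved the following. For fully commutative $x$, the product $D_x$ of the $U_i$ along a reduced word is a diagram which depends only on $x$ and determines $x$. Moreover $\nu(D_x)=2|x|$.

\subsection{Spirals}
In this subsection the cylinder has $M\ge2$ points on each boundary circle, and indices of $U_i,\sigma_i$ are read modulo $M$. The product $\sigma_n\cdots\sigma_1$ shows one strand winding to the right over the other $M-1$. For a word $\epsilon=\epsilon_1\cdots\epsilon_i$, let $E_\epsilon$ be obtained from $\sigma_i\cdots\sigma_1$ by replacing $\sigma_k$ with $1$ if $\epsilon_k=\Lt$ and with $U_k$ if $\epsilon_k=\Rt$.

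\begin{defn}\label{def:spiral}
An \emph{$M$-spiral word} of length $n$ is written from left to right as follows. Suppose that $\epsilon_1\cdots\epsilon_{i-1}$ has been written, with $i\le n$, and let $E$ be its diagram.
\begin{enumerate}
\item[(a)] If $E$ has a cap $(i+1,j)$ with $j\le n+1$ and $j\ne i+M$, the next $j-i$ letters are forced. Read the top points $i+1,\dots,j$ of $E$, and write $\Rt$ for each left end of a cap and $\Lt$ for each right end.
\item[(b)] If $E$ has the cap $(i+1,i+M)$ and $i+M\le n+1$, then $\epsilon_i=\Rt$.
\item[(c)] Otherwise $\epsilon_i$ is arbitrary.
\end{enumerate}
\end{defn}
Thus the word must copy every Dyck path that the strand passes over completely.

\begin{lemma}\label{lem:spiral}
For an $M$-spiral word $\epsilon$, the picture $E_\epsilon$ has no contractible circle. Summing over the $M$-spiral words of length $n$,
\[
\sigma_n\cdots\sigma_1=\sum_\epsilon a^{\|\epsilon\|}[E_\epsilon].
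\]
\end{lemma}

\begin{proof}
Call a pair $(E,i)$ \emph{good} if $E$ has no circles and no cap $(i,j)$ with $j\le n+1$. We think of the top point $i$ as the moving end. We show by descending induction on $i$ that, for a good pair, $\sigma_n\cdots\sigma_iE$ is the corresponding sum over all ways of writing $\epsilon_i\cdots\epsilon_n$ by rules (a)--(c). The lemma is the case $E=1$, $i=1$. The case $i=n+1$ is trivial, so let $i\le n$.

\emph{Case 1: rule (a) applies.} The points $i+1,\dots,j$ are matched among themselves and $j<i+M$. By Reidemeister moves, $\sigma_{j-1}\cdots\sigma_iE$ is the diagram $E'$ in which these caps are shifted one step to the left and the moving end is at $j$. The forced letters produce the same diagram. Indeed, smoothing by $\Rt\Lt$ at the two legs of an innermost cap has the same effect as pulling the strand off that cap, and one repeats this. The forced block has $\|\cdot\|=0$. The moving end keeps its partner, so $(E',j)$ is good.

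\emph{Case 2: rule (c) applies and $(i+1,i+M)$ is not a cap.} By goodness $(i,i+1)$ is not a cap either, so $U_iE$ has no circle of any kind. We have $\sigma_iE=aE+a^{-1}U_iE$. The pair $(E,i+1)$ is good because neither (a) nor (b) applies. The pair $(U_iE,i+1)$ is good because $i+1$ is a right end.

\emph{Case 3: $(i+1,i+M)$ is a cap.} Then there are no through strands, and the other $M-2$ top points form a block matched among themselves. The moving end alternately crosses its own partner and this block. It crosses its partner at the steps $i,\,i+(M-1),\dots,m$, where $m=i+(f-1)(M-1)$ is the last such step not exceeding $n$. Between these steps it is pulled off the block as in Case 1.

At each stage, let $E^+$ (resp.\ $E^-$) denote the diagram without circles in which the moving end is the right (resp.\ left) end of its cap. We start from $E^+$, and crossing the partner acts by
\[
E^+\mapsto a^{-1}zE^++aE^-,\qquad E^-\mapsto\bigl(a+a^{-1}(t+t^{-1})\bigr)E^+=-a^{-3}E^+ .
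\]
By the recursion for $S_k$, induction on $f$ gives
\[
\sigma_m\cdots\sigma_iE=a^{-f}S_f(z)E^++a^{2-f}S_{f-1}(z)E^- .
\]
On the other side, rules (a) and (b) force every letter before $\epsilon_m$, with $\Rt$ at each crossing of the partner, and leave $\epsilon_m$ free. The choice $\Rt$ gives $z^fE^+$ with coefficient $a^{-f}$. The choice $\Lt$ gives $z^{f-1}E^-$ with coefficient $a^{2-f}$. After taking brackets, these are the two terms above.

Since $m+M>n+1$, both pairs $(E^\pm,m+1)$ are good. At each remaining step the next point is the left end of a cap of the block, so only Cases 1 and 2 occur. They create no circles, and the factors $S_f(z)$ and $S_{f-1}(z)$ are carried along unchanged.
\end{proof}

\begin{example}
Let $M=3$ and $n=4$. A spiral word beginning with $\Rt\Lt$ must continue with $\Rt\Lt$. The spiral words with $E_\epsilon=U_1$ are $\Lt\Lt\Lt\Rt$ and $\Rt\Rt\Lt\Rt$. The word $\Rt\Lt\Lt\Rt$, which would close a contractible circle, is excluded.
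\end{example}

\subsection{Adding a strand}
Let $D$ be a diagram, and let $\gamma$ be a through strand whose endpoints are not used by $D$. Lay $\gamma$ over $D$ with the least possible number of crossings. Going up, $\gamma$ first crosses once each cup enclosing its lower end. It then crosses either the through strands of $D$, always in the same direction, or each circle of $D$ once. Finally it crosses once each cap enclosing its upper end.

\begin{defn}
A word in $\Lt,\Rt$, with one letter for each of these crossings, is \emph{allowed} if the following hold.
\begin{enumerate}
\item The letters at circles form a word $\Lt^i\Rt^j$.
\item If $D$ has $d\ge1$ through strands, the letters at through strands form a $(d+1)$-spiral word. If $\gamma$ crosses them from right to left, $\Lt$ and $\Rt$ are first exchanged.
\end{enumerate}
The letters at cups and caps are arbitrary. We write $D^\epsilon$ for the smoothing of $\gamma\cup D$ given by $\epsilon$.
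\end{defn}

\begin{lemma}\label{lem:add}
For allowed $\epsilon$, the picture $D^\epsilon$ has no contractible circle. Laying $\gamma$ over $[D]$ gives $\sum_\epsilon a^{\|\epsilon\|}[D^\epsilon]$, summed over allowed words.
\end{lemma}

\begin{proof}
Cut the cylinder into three horizontal parts, containing the three groups of crossings. In the lower part, each piece of $\gamma$ between two crossings is continued, after any smoothing, by halves of cups. Hence no closed curve appears, and every point on the cut is joined to the bottom boundary. The upper part behaves in the same way. Gluing on these two parts therefore creates no circles, and it suffices to treat the middle part.

If there are through strands, the middle part is homeomorphic to $\sigma_n\cdots\sigma_1$ with $M=d+1$, or to its mirror image. Reflection exchanges $\Lt$ with $\Rt$ and $a$ with $a^{-1}$, so Lemma~\ref{lem:spiral} applies in both cases.

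Otherwise the middle part is $\gamma$ over $S_k(z)$. Each circle acts on $\gamma$ as $a\tau+a^{-1}\tau^{-1}$, where $\tau$ is the full twist produced by $\Lt$. Now
\[
S_k(a\tau+a^{-1}\tau^{-1})=\sum_{j=0}^k(a\tau)^{k-2j},
\]
and the $j$-th term is the contribution of $\Lt^{k-j}\Rt^j$.
\end{proof}

\subsection{The rule}
Let $v\in\widehat\S_N$. Join each bottom point $i$ to the top point $v(i)$ by a straight segment. On the cylinder this gives $N$ strands with $|v|$ crossings, after a small perturbation. Number the strands $\gamma_1,\dots,\gamma_N$ so that at every crossing the strand coming from the left has the larger number. This is always possible: if $i<j$ and $v(i)>v(j)$, then $v(i)-i>v(j)-j$, so one may sort by increasing $v(i)-i$.

\begin{defn}
A \emph{history} $h$ of $v$ is a sequence of words $\epsilon^1,\dots,\epsilon^N$ chosen as follows. Start from the empty diagram $D_0$. For each $k$, choose an allowed word $\epsilon^k$ for $\gamma_k$ over $D_{k-1}$, and put $D_k=D_{k-1}^{\epsilon^k}$. The history \emph{ends at} $D(h)=D_N$, and its weight is
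\[
\wt(h)=\tfrac12\Bigl(|v|+\sum_k\|\epsilon^k\|\Bigr).
\]
\end{defn}

\begin{theorem}\label{thm:affine}
Let $x,v\in\widehat\S_N$, with $x$ fully commutative. Then
\[
P^*_{x,v}(t^{-1})=\sum_h t^{-\wt(h)},
\]
where $h$ runs over the histories of $v$ that end at $D_x$.
\end{theorem}

We first expand $\theta(T_v)$, and then use the expansion to identify the image of the KL basis.

\begin{lemma}\label{lem:exp}
The weights are non-negative integers, at most one history of $v$ has weight zero, and
\[
\theta(T_v)=\sum_h(-t^{-1})^{\wt(h)}[D(h)].
\]
\end{lemma}

\begin{proof}
The crossings of the segments, read from bottom to top, give a reduced word for $v$. So $\theta(T_v)$ is $a^{|v|}$ times the picture in which each $\gamma_k$ is laid over its predecessors. Applying Lemma~\ref{lem:add} successively gives $\theta(T_v)=\sum_ha^{2\wt(h)}[D(h)]$. No cancellation can occur in this sum, and the left side involves only even powers of $a$. Hence the weights are integers.

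Write $\iota$ for the minimal number of intersections. For any through strand $\eta$, the systems $\eta$, $\gamma_k$, $D_{k-1}$ can be put in pairwise minimal position simultaneously, for instance by using geodesics. Smoothing $\gamma_k\cup D_{k-1}$ does not change its intersections with $\eta$. Thus
\[
\iota(\eta,D_k)\le\iota(\eta,\gamma_k)+\iota(\eta,D_{k-1}).
\]
It follows that $\epsilon^k$ has length at most $\sum_{j<k}\iota(\gamma_k,\gamma_j)$, so a history has at most $|v|$ letters in all. Its weight is therefore at least its number of letters $\Lt$. At most one history has no letter $\Lt$.
\end{proof}

\begin{prop}\label{prop:basis}
If $v$ is fully commutative, then $\theta(C_v)=[D_v]$. Otherwise $\theta(C_v)=0$.
\end{prop}

\begin{proof}
We have $C_v\in T_v+\sum_ut^{-1}\Z[t^{-1}]\,T_u$. By Lemma~\ref{lem:exp}, the coefficients of $\theta(C_v)$ in the basis $([D])$ lie in $\Z[t^{-1}]$ and have the same constant terms as those of $\theta(T_v)$. They are bar-invariant, hence constant. So every $\theta(C_v)$ is either zero or a single basis element.

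Suppose that $v$ is not fully commutative. Write $v=u\,s_is_{i+1}s_i\,u'$ with lengths adding. The product $C_uC_{s_is_{i+1}s_i}C_{u'}$ is killed by $\theta$, because
\[
\theta(C_{s_is_{i+1}s_i})=U_iU_{i+1}U_i-U_i=0.
\]
This product equals $C_v$ plus a combination of other KL elements with coefficients in $\mathbb N[t,t^{-1}]$. Their images cannot cancel, so $\theta(C_v)=0$.

Suppose that $v$ is fully commutative. Then $\theta(C_v)$ is $D_v$ plus a combination of products of fewer than $|v|$ generators $U_i$. These products are multiples of diagrams with $\nu<2|v|=\nu(D_v)$. Removing circles lowers $\nu$, so each diagram $D$ equals $[D]$ plus basis elements of smaller $\nu$. Hence $[D_v]$ has coefficient $1$ in $\theta(C_v)$, and $\theta(C_v)=[D_v]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:affine}]
Apply $\theta$ to \eqref{eq:inv} and use Proposition~\ref{prop:basis}. The elements $[D_x]$ are distinct members of a basis. Compare their coefficients with Lemma~\ref{lem:exp}.
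\end{proof}

\begin{cor}
For every standard parabolic subgroup of $\widehat\S_N$, histories compute the coefficient of $C^-_x$ in $m_v$ for all $v$ and all fully commutative shortest representatives $x$.
\end{cor}

This follows from \eqref{eq:minus}. Similarly, by \cite{KT}, for a dominant integral weight $\lambda$ of $\widehat{\mathfrak{sl}}_N$ the coefficient of the Verma character $\operatorname{ch}M(v\cdot\lambda)$ in $\operatorname{ch}L(x\cdot\lambda)$ is $(-1)^{|v|-|x|}$ times the number of histories of $v$ ending at $D_x$.

For $v\in\S_N$ we may number the strands from right to left by their lower ends. No strand then crosses an arc twice, and every word is allowed. In this case the theorem gives $P_{u,w}=P^*_{w_0w,w_0u}$ whenever $w$ avoids $123$.

\section{Relation to the Shigechi--Zinn-Justin rule}\label{sec:rel}

For a binary word $\alpha$, let $v_\alpha\in\S_N$ send the positions of the letters $2$ increasingly onto $1,\dots,N-K$, and those of the letters $1$ increasingly onto $N-K+1,\dots,N$. Then $w_0v_\alpha$ is the inverse of the longest representative of $\alpha$. Hence $P^*_{v_\beta,v_\alpha}=P^+_{\alpha,\beta}$.

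\begin{prop}
Number the strands from right to left. There is a bijection from the histories of $v_\alpha$ ending at $D_{v_\beta}$ to $\Conf^I(\alpha,\beta)$, which takes the weight to the number of strips.
\end{prop}

\begin{proof}
Call the top points $1,\dots,N-K$ \emph{left} and the others \emph{right}. The strand of a letter $2$ crosses none of its predecessors. The strand of a letter $1$ ends between the left and the right points already in use. So a cap with two left or two right ends survives to the end of a history.

A diagram without such caps is determined by a word $\beta'$ read along the bottom. Its cups are the matched pairs $1\cdots2$, and a through strand carries $2$ or $1$ according as it ends on the left or on the right. Call this diagram $\Delta(\beta')$.

Lay the strand of a letter $1$ over $\Delta(\beta')$. It crosses the $e$ through strands that end on the left, and then all $g$ caps. It also has $e+g$ crossings with its predecessors in the picture of $v_\alpha$. A factor $\Rt\Lt$ creates a cap with two left ends. A letter $\Lt$ at a cap, followed by $\Rt$ or by the end of the word, creates a cap with two right ends. The remaining words are $\Lt^j\Rt^{e+g-j}$ with $0\le j\le e$. Such a word contributes $j$ to the weight and performs the change
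\begin{equation}\label{eq:ribbon}
1\beta'=1\,\delta_1\,2\,\delta_2\,2\cdots\delta_j\,2\cdots\quad\longmapsto\quad 2\,\delta_1\,2\,\delta_2\cdots2\,\delta_j\,1\cdots ,
\end{equation}
where the $\delta_i$ are Dyck words. For $j=0$ nothing changes. Taking $j=0$ throughout gives a history of weight zero, so $D_{v_\alpha}=\Delta(\alpha)$ for all $\alpha$.

The region between the two paths in \eqref{eq:ribbon} consists of $j$ Dyck strips, one along each $\delta_i$. They lie underneath the strips made earlier, so a history yields a tiling. An earlier strip with a box just above a new one rests on $\beta'$, by Rule I for the earlier strips. It follows a Dyck factor of $\beta'$, which lies inside a single $\delta_i$. Thus Rule I is preserved.

Conversely, take a tiling in $\Conf^I(\alpha,\beta)$. If $\alpha$ and $\beta$ begin with the same letter, delete it. Otherwise the leftmost box has no box of the region just below it, so by Rule I its strip rests on $\beta$. If the next step of $\beta$ after that strip goes down, the box to the south-east starts another strip, which rests on $\beta$ for the same reason. Continue until the next step goes up. The strips so found are exactly those of one change \eqref{eq:ribbon}. Removing them, together with the first step, and repeating inverts the construction.
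\end{proof}

In particular, Theorem~\ref{thm:affine} contains the formula $P^+=Q^I$ of Theorem~\ref{thm:SZ}.

\section{Path representation with a marked step}\label{sec:marked}

\subsection{The two rules}
A coset of $\S_1\times\S_{K-1}\times\S_{N-K}$ in $\S_N$ is a \emph{marked word} $(\alpha,j)$, that is, a binary word whose $j$-th letter $1$ is marked. Its length is $|\alpha|+j-1$, and $w_0$ acts by reading the marked word backwards.

For $0\le r\le N$, let $\alpha[r]$ be $\alpha$ with a letter $2$ inserted after position $r$. Let $e$ be the number of letters $1$ among the first $r$ letters of $\alpha$. For $0\le i<e$, let $\alpha[r,i]$ be obtained from $\alpha[r]$ by exchanging the inserted letter with the $(i+1)$-th letter $1$. Put $\alpha[r,e]=\alpha[r]$. These paths get lower as $i$ decreases.

Fix marked words $(\alpha,j)$ and $(\beta,d)$, with marks in positions $p'$ and $p$ respectively. For $\DS\in\Conf^I(\alpha[p],\beta[p])$, let $\kappa(\DS)$ be the least $i$ such that every box between $\alpha[p]$ and $\alpha[p,i]$ is a one-box strip of $\DS$. Put $\chi_r=1$ if $p'\le r$ and the factor $\alpha_{p'+1}\cdots\alpha_r$ has the form $2\cdots2\,1\cdots1$, either run being possibly empty. Put $\chi_r=0$ otherwise.

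\begin{theorem}\label{thm:marked}
Let $e$ be the number of letters $1$ among the first $p$ letters of $\alpha$. Then
\begin{align}
P^+_{(\alpha,j),(\beta,d)}&=\sum_{\substack{\DS\in\Conf^I(\alpha[p],\beta[p])\\ \kappa(\DS)\ge j}}t^{\,j+e-2\kappa(\DS)-|\DS|},\label{eq:I}\\
P^-_{w_0(\beta,d),\,w_0(\alpha,j)}&=\chi_p\,Q^{II}_{\alpha[p'],\beta[p]}+t^{-1}\chi_{p-1}\,Q^{II}_{\alpha[p'],\beta[p-1]} .\label{eq:II}
\end{align}
In particular each $P^-$ is a sum of at most two monomials.
\end{theorem}

Conjugation by $w_0$ gives the polynomials of $\S_{N-K}\times\S_{K-1}\times\S_1$.

\subsection{Fourier transform}
We work over $\mathbb F_q$ and set $t=\sqrt q$. An identity of Laurent polynomials that holds for all $q$ holds identically.

For a smooth irreducible locally closed subvariety $Y$, let $m_Y$ be $t^{-\dim Y}$ times its characteristic function. Let $C_Y$ be the Frobenius trace function of the intersection complex of $\overline Y$, scaled to agree with $m_Y$ on $Y$. For the Schubert cells of a partial flag variety, these functions are related by the matrix $P^+$ \cite{KL2}. We identify them with the bases $m_y$ and $C^+_y$.

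Fix a complete flag $F_\bullet$ in $N$-space. The cell $X_\alpha$ consists of the $K$-dimensional subspaces $V$ for which $\dim(V\cap F_r)$ is the number of letters $1$ among the first $r$ letters of $\alpha$, for all $r$. Let $V_0\subset\dots\subset V_K$ be the flag induced on $V$. In the tautological bundle $\mathcal V$ and in its dual, define for $0\le i\le K$
\begin{align*}
Y_{\alpha,i}&=\{(V,\ell):V\in X_\alpha,\ \ell\in V_i\}, & \dim Y_{\alpha,i}&=|\alpha|+i,\\
Y^\perp_{\alpha,i}&=\{(V,\xi):V\in X_\alpha,\ \xi(V_i)=0\}, & \dim Y^\perp_{\alpha,i}&=|\alpha|+K-i .
\end{align*}
The complement of the zero section of $\mathcal V$ is a $\mathbb G_m$-bundle over the variety of pairs (line $\subset V$). The cell $(\alpha,j)$ of that variety pulls back to $Y_{\alpha,j}\setminus Y_{\alpha,j-1}$. Thus, away from the zero section,
\begin{equation}\label{eq:cone}
t\,m_{Y_{\alpha,i}}=\sum_{1\le j\le i}t^{\,j-i}m_{(\alpha,j)},\qquad t\,C_{Y_{\alpha,i}}=C^+_{(\alpha,i)},
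\end{equation}
where $C^+_{(\alpha,0)}$ means zero.

Choose a nontrivial additive character $\psi$ of $\mathbb F_q$, and put
\[
\Phi f(V,\ell)=t^{-K}\sum_{\xi\in V^*}f(V,\xi)\,\psi(\xi(\ell)).
\]

\begin{lemma}\label{lem:fourier}
One has $\Phi\,m_{Y^\perp_{\alpha,i}}=m_{Y_{\alpha,i}}$ and $\Phi\,C_{Y^\perp_{\alpha,i}}=C_{Y_{\alpha,i}}$.
\end{lemma}

\begin{proof}
The first identity is orthogonality of characters. For the second we use the Fourier--Deligne transform \cite[Sections~1.2 and 1.3]{Lau}. It induces $\Phi$ on trace functions up to a scalar, preserves simple perverse sheaves, and commutes with base change. It also sends the constant sheaf of a subbundle to that of its annihilator, up to shift and twist.

The transform of the intersection complex of $\overline{Y^\perp_{\alpha,i}}$ is therefore simple and supported over $\overline{X_\alpha}$. Over $X_\alpha$ it is a constant sheaf on $Y_{\alpha,i}$. So it is the intersection complex of $\overline{Y_{\alpha,i}}$, up to shift and twist. The first identity fixes the scalar.
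\end{proof}

\subsection{Proof of Theorem~\ref{thm:marked}}
Sending $(V,\xi)$ to the graph $\Gamma$ of $\xi$ identifies $\mathcal V^*$ with an open subset of the Grassmannian of $K$-planes in $(N+1)$-space. Given $r$, extend $F_\bullet$ to a flag $F'_\bullet$ by inserting the new basis vector after the $r$-th one. Then
\[
\dim(\Gamma\cap F'_k)=\dim(\ker\xi\cap F_k)\quad(k\le r),\qquad
\dim(\Gamma\cap F'_{k+1})=\dim(V\cap F_k)\quad(k\ge r).
\]
Suppose $V\in X_\alpha$, and let $i\le\dim(V\cap F_r)$ be maximal with $\xi(V_i)=0$. These formulae show that
\begin{equation}\label{eq:graph}
\Gamma\text{ lies in the cell }X_{\alpha[r,i]} .
\end{equation}
In particular, $X_{\beta[p]}$ meets $\mathcal V^*$ in $Y^\perp_{\beta,d}$ when $r=p$. Likewise $X_{\beta[p-1]}$ meets it in $Y^\perp_{\beta,d-1}$ when $r=p-1$.

\emph{Proof of \eqref{eq:I}.} Take $r=p$. Adding one-box strips on top of a tiling preserves Rule I, and so does removing them. Hence $\Conf^I(\alpha[p,i],\beta[p])$ is in bijection with the set of $\DS\in\Conf^I(\alpha[p],\beta[p])$ such that $\kappa(\DS)\le i$. The bijection preserves the number of boxes minus the number of strips.

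By Theorem~\ref{thm:SZ}, the value of $C_{Y^\perp_{\beta,d}}$ at a point as in \eqref{eq:graph} is therefore
\[
\sum_{\kappa(\DS)\le i}t^{-|\alpha[p]|-|\DS|}.
\]
The condition $\kappa(\DS)\le i$ says that $\xi(V_{\kappa(\DS)})=0$. Since $|\alpha[p]|=|\alpha|+K-e$, we obtain, over $X_\alpha$,
\[
C_{Y^\perp_{\beta,d}}=\sum_{\DS}t^{\,e-\kappa(\DS)-|\DS|}\;m_{Y^\perp_{\alpha,\kappa(\DS)}} .
\]
Apply $\Phi$, which acts fibre by fibre. By Lemma~\ref{lem:fourier} and \eqref{eq:cone}, the coefficient of $m_{(\alpha,j)}$ in $C^+_{(\beta,d)}$ is the right side of \eqref{eq:I}.

\emph{Proof of \eqref{eq:II}.} Let $r$ be $p$ or $p-1$, and restrict to $\mathcal V^*$ the identity
\[
m_{\beta[r]}=\sum_\mu Q^{II}_{\mu,\beta[r]}(-t^{-1})\,C^+_\mu
\]
of Theorem~\ref{thm:SZ}. If $X_\mu$ misses $\mathcal V^*$, so does its closure, and $C_\mu^+$ restricts to zero. Otherwise $X_\mu\cap\mathcal V^*$ is irreducible. By \eqref{eq:graph} it is a union of dense open parts of the sets $Y^\perp_{\alpha,i}$ with $\alpha[r,i]=\mu$. Exactly one of these sets has dimension $|\mu|$, and $C^+_\mu$ restricts to its function $C_{Y^\perp_{\alpha,i}}$.

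Counting inversions gives $|\alpha[r,i]|=\dim Y^\perp_{\alpha,i}+b$, where $b$ is the number of letters $2$ of $\alpha$ that follow its $(i+1)$-th letter $1$ and lie in positions $\le r$. So for $j\ge1$, the function $C_{Y^\perp_{\alpha,j}}$ arises from some $\mu$ exactly when $\chi_r=1$. In that case $\mu=\alpha[r,j]=\alpha[p']$.

Now apply $\Phi$ and discard the zero section. For $r=p$ and $r=p-1$ respectively, we get
\begin{align*}
t\,m_{Y_{\beta,d}}&=\sum_{(\alpha,j)}\chi_p\,Q^{II}_{\alpha[p'],\beta[p]}(-t^{-1})\,C^+_{(\alpha,j)},\\
t\,m_{Y_{\beta,d-1}}&=\sum_{(\alpha,j)}\chi_{p-1}\,Q^{II}_{\alpha[p'],\beta[p-1]}(-t^{-1})\,C^+_{(\alpha,j)} .
\end{align*}
By \eqref{eq:cone}, $m_{(\beta,d)}$ is the first line plus $-t^{-1}$ times the second. Comparison with \eqref{eq:dual} gives \eqref{eq:II}.\qed

\appendix

\section{An example of the affine rule}
Let $N=4$, $x=s_1s_3$ and $v=s_1s_3s_0s_2s_1s_3$, so that $(v(1),\dots,v(4))=(4,-1,6,1)$. Take the strands starting at $2,4,3,1$, in this order. The first two do not cross. Five histories end at $D_x$:
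\[
\begin{array}{c|ccccc}
\epsilon^3&\Lt\Lt\Lt&\Rt\Rt\Lt&\Lt\Rt\Rt&\Rt\Lt\Rt&\Rt\Rt\Rt\\
\epsilon^4&\Rt\Lt\Rt&\Rt\Lt\Rt&\Rt\Lt\Rt&\Rt&\Lt\Lt\Rt\\ \hline
\wt&4&2&2&2&2
\end{array}
\]
Thus $P^*_{x,v}=t^{-4}(1+4t^2)$. In the last column $\gamma_4$ crosses a single through strand three times, and rule (b) excludes $\Rt\Lt\Lt$ and $\Rt\Lt\Rt$.

As a check, put $u=-t^{-1}$ and expand $\theta(T_v)$ according to which of $U_0,U_2$ are kept. The coefficient of $[D_x]$ is
\[
(u^2-1)^2+2(3u^2-1)+1=u^4+4u^2 .
\]
The last term on the left comes from $z^2=S_2(z)+1$.

\section{An example of the marked rule}
Take $(\alpha,j)=\underline111122$ and $(\beta,d)=12\underline1121$. The longest representative of $(\beta,d)$ is $364152$, which contains both $123$ and $3412$. Here $p=e=3$, and the region between $\alpha[3]=1112122$ and $\beta[3]=1212121$ is a zigzag of five boxes. Its four tilings have
\[
(|\DS|,\kappa(\DS))=(5,1),\ (3,1),\ (3,3),\ (1,3).
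\]
Formula \eqref{eq:I} gives $P^+=t^{-5}(1+t^2)^2$.

For $\underline11112$ and $121\underline11$ there are two tilings, with $(|\DS|,\kappa(\DS))=(4,1)$ and $(2,4)$, and $e=4$. They give $t^{-5}(1+t^4)$, the polynomial of the five-dimensional quadric cone.

\begin{thebibliography}{99}
\bibitem{BKK} R.~Bezrukavnikov, V.~Kac and V.~Krylov, \emph{Subregular nilpotent orbits and explicit character formulas for modules over affine Lie algebras}, arXiv:2209.08865.
\bibitem{BDFHN} C.~Bowman, M.~De Visscher, N.~Farrell, A.~Hazi and E.~Norton, \emph{Oriented Temperley--Lieb algebras and combinatorial Kazhdan--Lusztig theory}, arXiv:2212.09402.
\bibitem{Br} F.~Brenti, \emph{Kazhdan--Lusztig and $R$-polynomials, Young's lattice, and Dyck partitions}, Pacific J. Math. 207 (2002).
\bibitem{BIM} F.~Brenti, F.~Incitti and M.~Marietti, \emph{Kazhdan--Lusztig polynomials, tight quotients and Dyck superpartitions}, Adv. in Appl. Math. 47 (2011).
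\bibitem{BMS} F.~Brenti, P.~Mongelli and P.~Sentinelli, \emph{Parabolic Kazhdan--Lusztig polynomials for quasi-minuscule quotients}, Adv. in Appl. Math. 78 (2016).
\bibitem{De} V.~Deodhar, \emph{On some geometric aspects of Bruhat orderings II}, J. Algebra 111 (1987).
\bibitem{FG1} C.~K. Fan and R.~M. Green, \emph{Monomials and Temperley--Lieb algebras}, J. Algebra 190 (1997).
\bibitem{FG2} C.~K. Fan and R.~M. Green, \emph{On the affine Temperley--Lieb algebras}, J. London Math. Soc. 60 (1999), arXiv:q-alg/9706003.
\bibitem{GLTV} T.~Goertzen, A.~Lacabanne, D.~Tubbenhauer and P.~Vaz, \emph{Webs and exponentially large mu-coefficients}, arXiv:2610.34982.
\bibitem{Gr} R.~M. Green, \emph{Tabular algebras and their asymptotic versions}, arXiv:math/0107230.
\bibitem{HK} S.~D. Heard and J.~R. Kujawa, \emph{Positivity and web bases for Specht modules of Hecke algebras}, arXiv:2207.00654.
\bibitem{HJO} B.-H. Hwang, J.~Jang and J.~Oh, \emph{A combinatorial model for the transition matrix between the Specht and web bases}, arXiv:2110.08790.
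\bibitem{Je} M.~Jeon, \emph{Covexillary Schubert varieties and Kazhdan--Lusztig polynomials}, arXiv:2112.06337.
\bibitem{KT} M.~Kashiwara and T.~Tanisaki, \emph{Kazhdan--Lusztig conjecture for symmetrizable Kac--Moody Lie algebra II}, Progr. Math. 92 (1990).
\bibitem{Ka} L.~Kauffman, \emph{State models and the Jones polynomial}, Topology 26 (1987).
\bibitem{KL1} D.~Kazhdan and G.~Lusztig, \emph{Representations of Coxeter groups and Hecke algebras}, Invent. Math. 53 (1979).
\bibitem{KL2} D.~Kazhdan and G.~Lusztig, \emph{Schubert varieties and Poincar\'e duality}, Proc. Sympos. Pure Math. 36 (1980).
\bibitem{KK} M.~Khovanov and G.~Kuperberg, \emph{Web bases for $sl(3)$ are not dual canonical}, arXiv:q-alg/9712046.
\bibitem{La} A.~Lascoux, \emph{Polyn\^omes de Kazhdan--Lusztig pour les vari\'et\'es de Schubert vexillaires}, C. R. Acad. Sci. Paris 321 (1995).
\bibitem{LS} A.~Lascoux and M.-P. Sch\"utzenberger, \emph{Polyn\^omes de Kazhdan \& Lusztig pour les grassmanniennes}, Ast\'erisque 87--88 (1981).
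\bibitem{Lau} G.~Laumon, \emph{Transformation de Fourier, constantes d'\'equations fonctionnelles et conjecture de Weil}, Publ. Math. IH\'ES 65 (1987).
\bibitem{Le} T.~T.~Q. L\^e, \emph{On positivity of Kauffman bracket skein algebras of surfaces}, arXiv:1603.08265.
\bibitem{Lu} G.~Lusztig, \emph{Cells in affine Weyl groups}, Adv. Stud. Pure Math. 6 (1985).
\bibitem{Rh} B.~Rhoades, \emph{The polytabloid basis expands positively into the web basis}, arXiv:1808.00445.
\bibitem{SZ} K.~Shigechi and P.~Zinn-Justin, \emph{Path representation of maximal parabolic Kazhdan--Lusztig polynomials}, arXiv:1001.1080.
\bibitem{So} W.~Soergel, \emph{Kazhdan--Lusztig polynomials and a combinatoric for tilting modules}, Represent. Theory 1 (1997).
\bibitem{Tr} R.~Travkin, \emph{Mirabolic Robinson--Schensted--Knuth correspondence}, Selecta Math. 14 (2009).
\end{thebibliography}
\end{document}
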